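\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
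\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\begin{document}

\title{Low-Temperature Asymptotics of the log-Sobolev Constant for Potentials with Saddle Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the low-temperature limit of the log-Sobolev constant for $C^2$ potentials that satisfy a Polyak-\L{}ojasiewicz inequality only near their minimizers and at infinity. The limit is finite exactly when the minimizers form a connected set and all other critical points are strict saddles. We also obtain the exact leading term of the constant for Morse potentials, with no genericity assumption.
\end{abstract}

\section{Introduction}

Let $M$ be either $\R^n$ or a closed connected Riemannian manifold of dimension $n$. The log-Sobolev constant $\CLS(\mu)$ of a probability measure $\mu$ on $M$ is the smallest $C\in[0,\infty]$ such that
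\[
\Ent_\mu(f^2):=\int f^2\log f^2\dd\mu-\Big(\int f^2\dd\mu\Big)\log\Big(\int f^2\dd\mu\Big)\le 2C\int|\nabla f|^2\dd\mu
\]
for all $f\in C_c^\infty(M)$. The Poincar\'e constant $\CP(\mu)$ is defined likewise by the inequality $\Var_\mu(f)\le C\int|\nabla f|^2\dd\mu$. They are the relaxation times, in entropy and in variance, of the Langevin diffusion associated with $\mu$ \cite{BGL}.

We study the Gibbs measures $\mu_t=Z_t^{-1}e^{-V/t}\dd x$ as $t\to0$, where $\min V=0$. For Morse potentials, the behavior of $\CP(\mu_t)$ is well understood. The Eyring-Kramers formula was proved for generic potentials in \cite{BEGK,BGK,HKN}, and Michel \cite{Michel} removed the genericity assumption. Less is known about $\CLS(\mu_t)$, which is not an eigenvalue of a linear problem. Its exponential rate of growth goes back to the theory of simulated annealing \cite{HKS,Miclo}. When there are several wells, Menz and Schlichting \cite{MS} proved an upper bound of Eyring-Kramers type under non-degeneracy conditions on the depths and the saddles, and checked its optimality in dimension one. At the other extreme, the following is known.

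\begin{theorem}[Chewi-Stromme \cite{CS}]\label{CS}
Let $V\in C^2(\R^n)$ have a unique minimizer, with $\min V=0$. Suppose that $\Delta V\le L(1+|\nabla V|^2)$ for some $L$, and that the Polyak-\L{}ojasiewicz (P\L) inequality $V\le C_{PL}|\nabla V|^2$ holds on $\R^n$, with optimal constant $C_{PL}$. Then $\CLS(\mu_t)\sim2C_{PL}\,t$.
\end{theorem}

Ben Nejma \cite{BN} recently treated P\L{} potentials on the line that are minimized on a segment. There, $\CLS(\mu_t)$ tends to the constant of the segment, with a correction of order $\sqrt t$.

A global P\L{} inequality forbids all critical points other than minimizers. It therefore fails for every nonconstant potential on a closed manifold, and for the non-convex landscapes with strict saddles that are common in optimization. For a Morse potential with a single well, one has $\CLS(\mu_t)=O(1)$ \cite{MS}, and non-asymptotic upper bounds under quantitative assumptions on the saddles are given in \cite{LE,KS,Capel}. For a class of potentials with a manifold of minimizers, Gong, He and Shen \cite{GHS} bound the \emph{Poincar\'e} constant independently of the temperature. To our knowledge, the following problem has remained open, even for a potential with one minimum and one other critical point.

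\begin{problem}\label{pb}
Find the leading term of $\CLS(\mu_t)$ when $V$ has critical points that are not minimizers. In particular, decide when $\CLS(\mu_t)$ stays bounded, and find its limit.
\end{problem}

\paragraph*{Main results.}
We solve Problem \ref{pb} for Morse potentials. We also answer its second part with no non-degeneracy assumption away from the minimizers. The framework is the following.

\begin{assumption}\label{ass}
The potential $V\in C^2(M)$ is nonconstant, $\min V=0$, and:
\begin{itemize}[itemsep=0pt]
\item $V\le C|\nabla V|^2$ on a neighborhood of $S:=\{V=0\}$;
\item if $M=\R^n$, then $V\to\infty$ at infinity, $V\le C|\nabla V|^2$ outside a compact set, and $\Delta V\le L(1+|\nabla V|^2)$ for some $L$.
\end{itemize}
\end{assumption}

\begin{remark}
The first condition holds for every Morse potential. In general it implies that $S$ is a finite disjoint union of compact $C^1$ submanifolds (Proposition \ref{RB}). If $S$ is connected, $\mu_t$ converges to the probability measure
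\begin{equation}\label{mu0}
\mu_0\propto\det\big(\nabla^2V(p)|_{(T_pS)^\perp}\big)^{-1/2}\dd\mathrm{vol}_S(p).
\end{equation}
The constants $\CLS(\mu_0)$ and $\CP(\mu_0)$ refer to the intrinsic gradient $\nabla_S$. They are finite, and they vanish if $S$ is a point.
\end{remark}

Let $\Cr=\{\nabla V=0\}\setminus S$, which is compact. Let $\tau(x)$ be the sum of the absolute values of the negative eigenvalues of $\nabla^2V(x)$, and set
\[
\Sigma(V)=\sup_{x\in\Cr}\frac{V(x)}{2\tau(x)}\in[0,\infty],\qquad\sup\emptyset=0.
\]
Thus $\Sigma(V)<\infty$ if and only if every point of $\Cr$ is a \emph{strict saddle}, that is, its Hessian has a negative eigenvalue.

\begin{theorem}\label{thm1}
Let $V$ satisfy Assumption \ref{ass}. If $S$ is connected, then
\[
\CLS(\mu_t)\xrightarrow[t\to0]{}\max\big\{\CLS(\mu_0),\,\Sigma(V)\big\}.
\]
If $S$ is disconnected, then $\CLS(\mu_t)\to\infty$. Hence $\CLS(\mu_t)$ is bounded as $t\to0$ if and only if $S$ is connected and all other critical points are strict saddles. In that case we also have $\CP(\mu_t)\to\CP(\mu_0)$.
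\end{theorem}

\begin{remark}
Here are three examples. For the von Mises-Fisher potential $V=1-x_1$ on $\mathbb S^n$, the limit is $1/n$. For $V=(|x|^2-1)^2$ on $\R^n$, $n\ge2$, we have $\Sigma(V)=1/(8n)$ and the limit is $1/(n-1)$. Finally, let $V=\langle Ax,x\rangle-a_0$ on $\mathbb S^n/\{\pm1\}$, where $A$ is symmetric with eigenvalues $a_0<a_1\le\dots\le a_n$. At an eigenvector for $a_j$ we have $\tau=2\sum_i(a_j-a_i)_+$. The limit is therefore $1/4$, whatever the dimension and the gap $a_1-a_0$.
\end{remark}

When $S$ is connected and the limit is infinite, the leading term is given by a linear eigenvalue problem, however degenerate the points of $\Cr$ are.

\begin{theorem}\label{thm2}
Let $V$ satisfy Assumption \ref{ass}, with $S$ connected and $\Sigma(V)=\infty$. Fix $0<v_0<\min_\Cr V$. Then
\[
\CLS(\mu_t)\sim H_t:=\sup_{f\in C_c^\infty(\{V>v_0\})\setminus\{0\}}\frac{\int Vf^2\dd\mu_t}{2t\int|\nabla f|^2\dd\mu_t}.
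\]
\end{theorem}

Our last result needs some notation. Let $V$ be a smooth Morse potential with several local minima, and fix $m_*\in S$. For a local minimum $m$, let $\ell(m)$ be the least $\ell$ such that $m$ and $m_*$ lie in the same component of $\{V\le\ell\}$. The critical depth is $D=\max_m(\ell(m)-V(m))>0$. For a local minimum $m$ and a critical point $s$ of index one, put
\[
p_m=\frac1{\sqrt{\det\nabla^2V(m)}},\qquad c_s=\frac{\tau(s)}{2\pi\sqrt{|\det\nabla^2V(s)|}},\qquad P=\sum_{m\in S}p_m .
\]
Let $v$ be the height of some local minimum, and let $X_v$ be the component of $\{V\le v+D\}$ that contains $m_*$. We define a finite connected graph $G_v$. Its vertices are the components of $\{V<v+D\}$ contained in $X_v$. Its edges are the critical points $s\in X_v$ of index one and height $v+D$; such a point joins the two vertices $s^\pm$ (possibly equal) into which it descends. Every local minimum $m$ of height at most $v$ belongs to a vertex $\Omega_m$. For a function $u$ on the vertices, set
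\[
E_v(u)=\sum_sc_s\big(u(s^+)-u(s^-)\big)^2 .
\]
Let $\nu=P^{-1}\sum_{m\in S}p_m\delta_{\Omega_m}$, a probability measure on $G_0$. Let $K_0$, and $\Gamma_v$ for $v>0$, be the best constants in the finite-dimensional inequalities
\[
\Ent_\nu(u^2)\le2K_0\,\frac{E_0(u)}P,\qquad
\sum_{m:\,V(m)=v}p_m\big(u(\Omega_m)-u(\Omega_{m_*})\big)^2\le\Gamma_v\,E_v(u).
\]
Finally, let $K_1=\max_{v>0}v\Gamma_v/2$, with $K_1=0$ if all local minima are global. Note that $K_1>0$ exactly when the depth $D$ is attained by a non-global minimum. Otherwise $\nu$ charges at least two vertices, and $K_0>0$.

\begin{theorem}\label{thm3}
Let $V$ be a smooth Morse potential satisfying Assumption \ref{ass}. As $t\to0$,
\[
\CLS(\mu_t)\sim
\begin{cases}
2C_{PL}\,t&\text{if $V$ has a single critical point,}\\
\Sigma(V)&\text{if $V$ has a single local minimum and $\Cr\ne\emptyset$,}\\
K_0\,t\,e^{D/t}&\text{if $V$ has several local minima and $K_1=0$,}\\
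K_1\,e^{D/t}&\text{if $V$ has several local minima and $K_1>0$.}
\end{cases}
\]
\end{theorem}

\begin{remark}
The first line is Theorem \ref{CS}. For generic potentials, the upper bound in the last line is due to Menz and Schlichting \cite{MS}, who also treat two wells of equal depth. What is new in the last two lines is that any coincidence between critical values is allowed, as is needed for symmetric potentials. For instance, for three symmetric wells joined pairwise, $K_0$ is $\frac32\log2$ times the Poincar\'e constant of the graph \cite{DSC}.
\end{remark}

\begin{remark}
The strategy comes from Ben Nejma's one-dimensional proof \cite[Section 4]{BN}, itself related to an alternative of Rothaus \cite{Rothaus}. One follows near-optimal functions as $t\to0$. Either they converge to a nonconstant function on $S$, or they become constant and the inequality linearizes into a Poincar\'e inequality. In \cite{BN}, the complement of $S$ carries no entropy at leading order. This fails in the presence of saddles, and our main task is to compute how much entropy can escape from $S$.
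\end{remark}

\begin{remark}
The potential is fixed throughout, and we obtain no rates of convergence. If $S$ is disconnected and $V$ is not Morse, we only prove divergence.
\end{remark}

\section{Preliminaries on functional inequalities}

We write $\E_t(f)=\int|\nabla f|^2\dd\mu_t$, $\|f\|_t^2=\int f^2\dd\mu_t$ and $\varphi(x)=x\log x$. The positive constants $c,C,\eta$ may change from line to line, but never depend on $t$ or $f$. All estimates are meant for $t$ small enough, uniformly in $f$. Inequalities proved for $f\in C_c^\infty(M)$ extend to $H^1(\mu_t)$ by density and Fatou's lemma.

\paragraph{Classical tools.}
We use the following facts, for which we refer to \cite{BGL}. Linearization gives $\CP\le\CLS$. A density $e^{-W}$ on a convex set, with $\nabla^2W\ge\rho>0$, has $\CLS\le1/\rho$ (Bakry-\'Emery). The uniform measure on a ball of radius $\delta$ has $\CLS\le C\delta^2$. Changing the density or the metric by bounded factors changes $\CLS$ by a bounded factor (Holley-Stroock). Next,
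\begin{equation}\label{dual}
\Ent_\mu(f^2)\ge\int gf^2\dd\mu\qquad\text{if }\int e^g\dd\mu\le1,
\end{equation}
where $g$ may equal $-\infty$ on $\{f=0\}$. If $g$ is $\beta$-Lipschitz, then \eqref{dual} and Herbst's argument give
\begin{equation}\label{cov}
|\Cov_\mu(f^2,g)|\le\beta\|f\|_{L^2(\mu)}\sqrt{2\CLS(\mu)\Ent_\mu(f^2)}\le2\beta\,\CLS(\mu)\|f\|_{L^2(\mu)}\|\nabla f\|_{L^2(\mu)}.
\end{equation}
Lastly, for $0<t\le1$ and $\int g^2\dd x\le1$, the Euclidean-type log-Sobolev inequality on $M$ gives
\begin{equation}\label{euclid}
\int\varphi(g^2)\dd x\le t\int|\nabla g|^2\dd x+\Big(C+\frac n2\log\frac1t\Big)\int g^2\dd x.
\end{equation}

\paragraph{Consequences of the assumptions.}
By compactness, $V\le C|\nabla V|^2$ on every closed set disjoint from $\Cr$, and the bound on $\Delta V$ is automatic on a closed manifold. On $\R^n$ we have $|\nabla\sqrt V|\ge c$ outside a compact set. Following curves of steepest descent gives $V(x)\ge c|x|^2$ for large $x$. Thus the integral of $(1+V)e^{-V/t}$ outside any neighborhood of $S$ is exponentially small. Near $S$ we use the following result.

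\begin{proposition}[Rebjock-Boumal \cite{RB}]\label{RB}
If a $C^2$ function $V$ satisfies a P\L{} inequality near a minimizer $p$, then near $p$ its set of minimizers $S$ is a $C^1$ submanifold without boundary, and $\ker\nabla^2V(p)=T_pS$.
\end{proposition}

Let $k<n$ be the dimension of $S$ at $p$. Take normal coordinates $(y,z)\in T_pS\oplus(T_pS)^\perp$, and call $Q=\{|y|<\delta,\ |z|<\delta\}$ a \emph{box}. For small $\delta$, the set $S\cap Q$ is the graph of a $C^1$ function $\psi$ with $|\psi|\le\delta/2$, and on $Q$
\begin{equation}\label{box}
\partial_z^2V\ge\alpha>0,\qquad|\partial_y\partial_zV|\le\beta,\qquad\tfrac\alpha2|z-\psi(y)|^2\le V\le C|z-\psi(y)|^2,
\end{equation}
with constants independent of $\delta$. Set $z=\psi(y)+\sqrt t\,w$. Then $V/t\to\frac12\langle\partial_z^2V(y,\psi(y))w,w\rangle$, uniformly for bounded $w$. So, in the variables $(y,w)$, the measure $t^{-(n-k)/2}e^{-V/t}\dd x$ has a density that is at most $Ce^{-\alpha|w|^2/2}$ and converges, uniformly for bounded $w$, to a positive function.

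It follows that $ct^{n/2}\le Z_t\le1$, and that each neighborhood of a point of $S$ has $\mu_t$-mass at least $ct^{n/2}$. If all components of $S$ have the same dimension $k$, then $t^{-(n-k)/2}Z_t$ has a positive limit, $\int V\dd\mu_t=O(t)$, and $\mu_t$ converges weakly. Evaluating the limit density at the center of a box gives the classical formula \eqref{mu0} of Hwang \cite{Hwang}.

\paragraph{A local log-Sobolev inequality.}
The next lemma is an instance of the two-scale argument of \cite{GOVW,Lelievre}.

\begin{lemma}\label{local}
Let $p\in S$ and let $Q$ be the box of size $\delta$ at $p$. For small $\delta$ and $t\le\delta^2$, we have $\CLS(\mu_t(\cdot\,|\,Q))\le C\delta^2$, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
We may use the Euclidean metric and volume of the chart. Let $\pi$ be the conditioned measure, $\bar\pi$ its marginal in $y$, and $\pi_y$ the conditional law of $z$. By \eqref{box}, $\CLS(\pi_y)\le t/\alpha$. Also, $\int_{|z|<\delta}e^{-V/t}\dd z$ lies between two constant multiples of $t^{(n-k)/2}$, so $\CLS(\bar\pi)\le C\delta^2$.

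It suffices to consider $f>0$. Let $F(y)^2=\int f^2\dd\pi_y$. For a unit vector $e$ in the $y$ variables,
\[
2F\partial_eF=2\int f\partial_ef\dd\pi_y-\frac1t\Cov_{\pi_y}(f^2,\partial_eV).
\]
Since $\partial_eV$ is $\beta$-Lipschitz in $z$, \eqref{cov} gives $|\nabla F|\le(1+\beta/\alpha)\|\nabla f\|_{L^2(\pi_y)}$. We conclude with the identity $\Ent_\pi(f^2)=\int\Ent_{\pi_y}(f^2)\dd\bar\pi+\Ent_{\bar\pi}(F^2)$.
\end{proof}

\section{Near-optimal functions and escaping entropy}

\paragraph{General heuristics.}
If $f^2\mu_t$ puts a mass $q$ near a point $x$ with $V(x)>0$, this contributes about $qV(x)/t$ to the entropy. The cost in energy is of order $q/t^2$ at a regular point, but only $q\tau(x)/t$ at a critical point. A mass of order $t$ at a saddle is thus invisible in the weak limit, and yet carries entropy and energy of order one. We show that the energy splits between a function on $S$ and such an escaping part. This explains the maximum in Theorem \ref{thm1}.

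\subsection{Passing to the limit}

A \emph{limit model} is a pair $(\nu,\D)$ of one of two kinds. In the first, $S$ is connected, $\nu=\mu_0$, and $\D(h)=\int|\nabla_Sh|^2\dd\mu_0$ on $H^1(S)$. In the second, $\nu$ is a probability measure on a finite connected graph, possibly a single point, and $\D(h)$ is a positively weighted sum of the squared increments of $h$ along the edges. In both cases, the best constant $B$ in $\Ent_\nu(h^2)\le2B\,\D(h)$ is finite. For $N\in(0,\infty]$, let $T_N(s)=\max(-N,\min(s,N))$.

\begin{definition}\label{conv}
Let $k_t>0$. We say that $k_t\E_t$ \emph{converges to} $(\nu,\D)$ if the following holds. Whenever $t_j\to0$ and $\|h_j\|_{t_j}^2+k_{t_j}\E_{t_j}(h_j)$ is bounded, there are a subsequence and a function $h$ such that the law of $h_j$ under $\mu_{t_j}$ converges to the law of $h$ under $\nu$, and
\[
\D(T_Nh)\le\liminf_jk_{t_j}\E_{t_j}(T_Nh_j)\qquad\text{for all }N\in(0,\infty].
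\]
\end{definition}

\begin{proposition}\label{key}
Suppose that $k_t\E_t$ converges to $(\nu,\D)$ and that, for some $A>0$,
\begin{equation}\label{defective}
\Ent_{\mu_t}(f^2)\le2Ak_t\E_t(f)+C\|f\|_t^2 .
\end{equation}
Then $\limsup_{t\to0}\CLS(\mu_t)/k_t\le\max\{A,B\}$. Moreover, $\limsup_{t\to0}\CP(\mu_t)/k_t$ is at most the Poincar\'e constant of $(\nu,\D)$.
\end{proposition}

\begin{proof}
Fix a sequence $t_j\to0$, and write $\mu_j=\mu_{t_j}$ and $\D_j=k_{t_j}\E_{t_j}$. We pass to subsequences freely.

\step{1}{The Poincar\'e inequality.}
For a sequence as in Definition \ref{conv}, \eqref{defective} bounds $\int\varphi(h_j^2)\dd\mu_j$ from above. Hence $h_j^2$ is uniformly integrable, and $\int\Phi(h_j)\dd\mu_j\to\int\Phi(h)\dd\nu$ for every continuous $\Phi$ of at most quadratic growth. In particular, if each $h_j$ has mean $0$ and variance $1$, so does $h$, and $\D(h)\le\liminf\D_j(h_j)$. This proves the claim on $\CP$.

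\step{2}{A common form for the linear and nonlinear regimes.}
Let $f_j$ be nonconstant and $R_j=\Ent_{\mu_j}(f_j^2)/\D_j(f_j)$. We must show that $\limsup R_j\le2\max\{A,B\}$. By homogeneity, we can write
\[
f_j=a_j+b_jh_j,\qquad\int h_j\dd\mu_j=0,\quad\D_j(h_j)=1,\quad a_j\ge0,\quad b_j>0,\quad a_j^2+b_j^2=1.
\]
By Step 1, $q_j=\int h_j^2\dd\mu_j$ is bounded. We may thus assume that $h_j$ converges to some $h$ as in Definition \ref{conv}, and that $(a_j,b_j)\to(a,b)$. Then $\int h\dd\nu=0$, $\D(h)\le1$, and $q_j\to q:=\int h^2\dd\nu$.

Let $\omega(x)=\varphi(x^2)$, so that $\omega''(x)=2\log x^2+6$, and define
\begin{align*}
G(a,b,s)&=\frac{\omega(a+bs)-\omega(a)-bs\,\omega'(a)}{b^2}=s^2\int_0^1(1-\theta)\,\omega''(a+\theta bs)\dd\theta,\\
J(a,b,q)&=\frac{\varphi(a^2+b^2q)-\varphi(a^2)}{b^2}.
\end{align*}
Both functions extend continuously to $(a,b)=(1,0)$, with $G(1,0,s)=3s^2$ and $J(1,0,q)=q$. Moreover,
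\begin{equation}\label{G}
G(a,b,s)\le s^2\big(3+2\log(1+|s|)\big),\qquad R_j=\int G(a_j,b_j,h_j)\dd\mu_j-J(a_j,b_j,q_j).
\end{equation}
For the limit, we have
\begin{equation}\label{limit}
\int G(a,b,h)\dd\nu-J(a,b,q)\le2B\,\D(h).
\end{equation}
Indeed, if $b>0$, the left side is $b^{-2}\Ent_\nu((a+bh)^2)$. If $b=0$, it is $2\Var_\nu(h)$, and the Poincar\'e inequality applies.

\step{3}{The escaping part.}
Fix $\eps>0$ and $N<\infty$, and let $r(s)=(|s|-N)_+$. By \eqref{G}, the continuous function $G-(1+\eps)\,\omega\circ r$ is bounded above. Convergence in law and the bound $\omega\ge-1/e$ give
\[
\limsup_j\int\big[G(a_j,b_j,h_j)-(1+\eps)\omega(r(h_j))\big]\dd\mu_j\le\int G(a,b,h)\dd\nu+\frac{1+\eps}e\,\nu(|h|>N).
\]
On the other hand, $\D_j(r(h_j))=1-\D_j(T_Nh_j)$. Applying \eqref{defective} to $r(h_j)$, we get
\[
\limsup_j\int\omega(r(h_j))\dd\mu_j\le2A\big(1-\D(T_Nh)\big)+C\rho_N+\varphi(\rho_N),\qquad\rho_N=\int r(h)^2\dd\nu.
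\]
As $N\to\infty$, we have $\rho_N\to0$ and $\D(T_Nh)\to\D(h)$. We combine the last two displays, let $N\to\infty$ and then $\eps\to0$, and use \eqref{limit}. The result is
\[
\limsup_jR_j\le2B\,\D(h)+2A\big(1-\D(h)\big)\le2\max\{A,B\}.\qedhere
\]
\end{proof}

\subsection{A sharp defective inequality}

We need \eqref{defective} with the best possible $A$ and with a defect $C$ that does not grow as $t\to0$. We first replace the entropy by the potential energy.

\begin{lemma}\label{entropy}
Suppose that all components of $S$ have the same dimension. For every $\eps>0$ there is $C_\eps$ such that
\[
\Ent_{\mu_t}(f^2)\le\eps\,\E_t(f)+\frac{1+\eps}t\int Vf^2\dd\mu_t+C_\eps\|f\|_t^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_t=1$. By Lemma \ref{local}, we can cover $S$ by boxes $Q_1,\dots,Q_I$ such that $\CLS(\mu_t(\cdot\,|\,Q_i))\le\eps/4$. Since $\mu_0(Q_i)>0$, we have $\mu_t(Q_i)\ge c$. Take smooth functions with $\sum_{i=0}^I\chi_i^2=1$, where $\chi_i\in C_c^\infty(Q_i)$ for $i\ge1$ and $\chi_0=0$ near $S$. With $f_i=\chi_if$,
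\[
\varphi(f^2)\le\sum_i\varphi(f_i^2)+f^2\log(I+1),\qquad\sum_i\E_t(f_i)\le\E_t(f)+C.
\]
For $i\ge1$, the local inequality gives
\[
\int\varphi(f_i^2)\dd\mu_t\le\frac\eps2\E_t(f_i)+\|f_i\|_t^2\log\frac{\|f_i\|_t^2}{\mu_t(Q_i)}\le\frac\eps2\E_t(f_i)+C.
\]
For $i=0$, let $g=f_0\,Z_t^{-1/2}e^{-V/2t}$. Integration by parts and the bound on $\Delta V$ yield
\[
\int|\nabla g|^2\dd x=\E_t(f_0)+\int\Big(\frac{\Delta V}{2t}-\frac{|\nabla V|^2}{4t^2}\Big)g^2\dd x\le\E_t(f_0)+\frac Ct.
\]
Using $Z_t\le1$ and \eqref{euclid}, we obtain
\[
\int\varphi(f_0^2)\dd\mu_t\le\int\varphi(g^2)\dd x+\frac1t\int Vf_0^2\dd\mu_t\le t\,\E_t(f_0)+C+\int\Big(\frac Vt+\frac n2\log\frac1t\Big)f_0^2\dd\mu_t.
\]
On the support of $\chi_0$ we have $V\ge c$, so $\frac n2\log\frac1t\le\eps V/t$ there. It remains to sum over $i$.
\end{proof}

The next lemma produces the constant $\Sigma(V)$. At a non-degenerate saddle, $\tau(x)/t$ is the familiar ground state energy of the harmonic approximation; it appears in this role in the expansion of the Fisher information by Di Ges\`u and Mariani \cite{DGM}. Our proof is a variant of the Lyapunov method \cite{CGW}, with a vector field that need not be a gradient. It requires no structure on $\Cr$.

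\begin{lemma}\label{hardy}
Let $U\subset M$ be open, possibly empty, and let $\sup_{\Cr\setminus U}V/(2\tau)<A<\infty$. Then
\[
\frac1t\int_{M\setminus U}Vf^2\dd\mu_t\le2A\,\E_t(f)+C\|f\|_t^2 .
\]
\end{lemma}

\begin{proof}
Let $Y$ be a $C^1$ vector field. Expanding $\int|\nabla f-fY|^2\dd\mu_t\ge0$ and integrating by parts gives
\begin{equation}\label{field}
\E_t(f)\ge\int\Big(\frac{\langle Y,\nabla V\rangle}t-|Y|^2-\dv Y\Big)f^2\dd\mu_t.
\end{equation}
First take $Y=2\kappa\nabla V$, for any fixed $\kappa>0$. By the bound on $\Delta V$,
\begin{equation}\label{grad}
\frac\kappa t\int|\nabla V|^2f^2\dd\mu_t\le\E_t(f)+2\kappa L\|f\|_t^2 .
\end{equation}

Now fix $A'$ with $\sup_{\Cr\setminus U}V/(2\tau)<A'<A$. Near each $x\in\Cr\setminus U$, choose a smooth field of orthogonal projections $\Pi_x$ that equals, at $x$, the projection onto the negative eigenspaces of $\nabla^2V(x)$. Then $-2A'\tr(\Pi_x\nabla^2V)>V$ near $x$. By compactness, there are finitely many such fields $\Pi_i$, functions $\xi_i\in C_c^\infty(M)$, and $\delta>0$, with the following properties. The sum $\sum\xi_i^2$ is at most $1$, and equals $1$ near $\Cr\setminus U$. On the support of $\xi_i$, we have $-2A'\tr(\Pi_i\nabla^2V)\ge V+\delta$.

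Let $\Pi=\sum\xi_i^2\Pi_i$ and $W=-\dv(\Pi\nabla V)$. Since $0\le\Pi\le\mathrm{Id}$, we have $\langle\Pi\nabla V,\nabla V\rangle\ge|\Pi\nabla V|^2$. Thus \eqref{field} with $Y=\Pi\nabla V/t$ gives
\begin{equation}\label{W}
\frac1t\int Wf^2\dd\mu_t\le\E_t(f).
\end{equation}
Furthermore,
\[
2A'W\ge\sum_i\xi_i^2(V+\delta)-C\sum_i|\xi_i||\nabla V|\ge\sum_i\xi_i^2\,V-C|\nabla V|^2 .
\]
On $M\setminus U$, the function $1-\sum\xi_i^2$ is supported in a closed set disjoint from $\Cr$, where $V\le C|\nabla V|^2$. Hence $\mathbf 1_{M\setminus U}V\le2A'W+C|\nabla V|^2$ on all of $M$. We conclude by \eqref{W} and by \eqref{grad} with $\kappa$ large.
\end{proof}

\section{Low-temperature asymptotics for a connected set of minimizers}

This section contains the proofs of Theorems \ref{thm1} and \ref{thm2}.

\begin{lemma}\label{compact}
If $S$ is connected, then $\E_t$ converges to the model $(\mu_0,\int|\nabla_S\cdot|^2\dd\mu_0)$.
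\end{lemma}

\begin{proof}
Let $h_j$ be as in Definition \ref{conv}, with $k_t=1$. Cover $S$ by finitely many boxes. In each box $Q$, set $\tilde h_j(y,w)=h_j(y,\psi(y)+\sqrt{t_j}\,w)$. By the description of $\mu_t$ following \eqref{box}, the functions $\tilde h_j$ are bounded in $H^1(\{|y|<\delta,\,|w|<R\})$ for every $R$, and $\partial_w\tilde h_j\to0$ in $L^2$ there. Along a subsequence, they converge to a function $h(y)$ on all these sets, weakly in $H^1$ and strongly in $L^2$. The Gaussian bound on the density then gives
\[
\int\chi\,\Phi(h_j)\dd\mu_{t_j}\longrightarrow\int\chi\,\Phi(h)\dd\mu_0
\]
for $\chi\in C_c(Q)$ and bounded continuous $\Phi$. So the local limits agree on overlaps and define some $h\in H^1(S)$. A partition of unity gives the convergence in law.

Next, $T_N\tilde h_j\to T_Nh$ weakly in $H^1$ on the same sets. The norm of $\nabla T_Nh_j$ is at least the norm of its component tangent to the submanifold $\{w=\text{const}\}$. In the coordinate $y$, the metric of this submanifold converges to that of $S$, uniformly for $|w|\le R$. We use weak lower semicontinuity and then let $R\to\infty$. For $0\le\chi\in C_c(Q)$, this gives
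\[
\int\chi\,|\nabla_ST_Nh|^2\dd\mu_0\le\liminf_j\int\chi\,|\nabla T_Nh_j|^2\dd\mu_{t_j}.
\]
Summing over a partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $S$ is disconnected. Take $f\in C_c^\infty(M)$ equal to $1$ near one component of $S$ and to $0$ near the others. Then $\Var_{\mu_t}(f)\ge\mu_t(f=1)\mu_t(f=0)\ge ct^n$, whereas $\E_t(f)\le e^{-\eta/t}$. Thus $\CLS(\mu_t)\ge\CP(\mu_t)\to\infty$. From now on, $S$ is connected.

\step{1}{Upper bound.}
We may assume $\Sigma(V)<\infty$. Lemma \ref{entropy} and Lemma \ref{hardy} with $U=\emptyset$ give \eqref{defective} with $k_t=1$, for every $A>\Sigma(V)$. By Lemma \ref{compact} and Proposition \ref{key},
\[
\limsup_{t\to0}\CLS(\mu_t)\le\max\{\CLS(\mu_0),\Sigma(V)\},\qquad\limsup_{t\to0}\CP(\mu_t)\le\CP(\mu_0).
\]

\step{2}{Lower bound from the minimizers.}
Let $h\in C^1(S)$. By Whitney's extension theorem, there is $f\in C_c^1(M)$ with $f=h$ and $\nabla f=\nabla_Sh$ on $S$. Since $\mu_t\to\mu_0$ weakly, the entropy of $f^2$, the variance of $f$ and the energy of $f$ converge to the corresponding quantities for $h$. Hence $\liminf\CLS(\mu_t)\ge\CLS(\mu_0)$ and $\liminf\CP(\mu_t)\ge\CP(\mu_0)$.

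\step{3}{Lower bound from the other critical points.}
Let $x_0\in\Cr$. Take normal coordinates at $x_0$ in which $\nabla^2V(x_0)=\mathrm{diag}(\lambda_i)$, and a cutoff $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. For $\delta>0$, set
\[
f_t(x)=\chi(t^{-1/4}x)\exp\Big(\frac{V(x)}{2t}-\frac1{4t}\sum_i(|\lambda_i|+\delta)x_i^2\Big).
\]
After normalization, $f_t^2\mu_t$ is a truncated Gaussian with variances $t/(|\lambda_i|+\delta)$, up to a volume factor $1+o(1)$. The cutoff only causes errors $O(e^{-c/\sqrt t})$. Since $\partial_iV=\lambda_ix_i+o(|x|)$,
\begin{equation}\label{quasi}
\lim_{t\to0}\frac{t\,\E_t(f_t)}{\|f_t\|_t^2}=\sum_i\frac{(|\lambda_i|+\delta-\lambda_i)^2}{4(|\lambda_i|+\delta)}\xrightarrow[\delta\to0]{}\tau(x_0).
\end{equation}
On the other hand, \eqref{dual} and $Z_t\ge ct^{n/2}$ give
\[
\frac{\Ent_{\mu_t}(f_t^2)}{\|f_t\|_t^2}\ge-\log\mu_t(\mathrm{supp}\,f_t)\ge\frac{V(x_0)-o(1)}t.
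\]
Therefore $\liminf\CLS(\mu_t)\ge V(x_0)/(2\tau(x_0))$, including when $\tau(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The test functions of \eqref{quasi} show that $H_t\to\infty$. Fix $\eps\in(0,1)$.

\step{1}{Lower bound.}
Let $g=(1-\eps)V/t$ on $\{V>v_0\}$ and $g=-\infty$ elsewhere. Then $\int e^g\dd\mu_t\to0$, so \eqref{dual} gives $\CLS(\mu_t)\ge(1-\eps)H_t$.

\step{2}{Control below the first positive critical value.}
Fix $v_0<v_1<\min_\Cr V$ and let $O=\{V<v_1\}$. Cover $S$ by finitely many boxes $Q_i\subset O$. Given $f$, let $\gamma$ be its $\mu_t$-average on $Q_1$, and let $u=f-\gamma$. Boxes that overlap on $S$ have an intersection of mass at least $c$. Since $S$ is connected, the Poincar\'e inequalities of Lemma \ref{local} can be chained, which gives $\int_{\bigcup Q_i}u^2\dd\mu_t\le C\E_t(f)$.

Inequality \eqref{grad} remains true with all integrals restricted to $O$. Indeed, $\nabla V$ points outwards on $\partial O$, so the boundary term that appears on the right side of \eqref{field} is nonnegative. We have $V\le C|\nabla V|^2$ on $O$, and $V\ge c$ outside the boxes. Hence
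\[
\frac1t\int_OVu^2\dd\mu_t\le C\E_t(f)+C\int_Ou^2\dd\mu_t\le C\E_t(f)+C\int_OVu^2\dd\mu_t,
\]
and so $\int_OVu^2\dd\mu_t\le Ct\,\E_t(f)$.

\step{3}{Upper bound.}
Let $0\le\chi\le1$ be smooth, supported in $\{V>v_0\}$, and equal to $1$ outside $O$. By Step 2, $\E_t(\chi u)\le(1+\eps+C_\eps t)\E_t(f)$. Applying the definition of $H_t$ to $\chi u$, we get
\[
\frac1t\int Vu^2\dd\mu_t\le\big(C+2(1+2\eps)H_t\big)\E_t(f).
\]
Moreover, $f^2\le(1+\eps)u^2+C_\eps\gamma^2$, $\gamma^2\le C\|f\|_t^2$ and $\int V\dd\mu_t=O(t)$. Since $\eps$ is arbitrary, Lemma \ref{entropy} yields \eqref{defective} with $k_t=H_t$, for every $A>1$. As $H_t\to\infty$, Lemma \ref{compact} shows that $H_t\E_t$ converges to the one-point model. Proposition \ref{key} gives $\limsup\CLS(\mu_t)/H_t\le1$.
\end{proof}

\section{Low-temperature asymptotics for Morse potentials}

We now prove Theorem \ref{thm3}. If $V$ has a single critical point, then $M=\R^n$, the P\L{} inequality is global, and Theorem \ref{CS} applies. The second line is a special case of Theorem \ref{thm1}. We assume from now on that $V$ has several local minima.

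\subsection{Reduction to a graph}

Let $v$ be the height of a local minimum, and let $\ell=v+D$. A local minimum of height $\ell$ is isolated in $\{V\le\ell\}$, so it does not belong to $X_v$. By the Morse lemma, near any point of $X_v$ the set $\{V<\ell\}$ is dense in $X_v$ and has one local component, except at the edges $s$, where it has two. A function on the vertices of $G_v$ thus extends to a locally constant function on $X_v$ with the edges removed. In particular, $G_v$ is connected.

Fix a closed ball in each vertex $\Omega$, and let $\bar f(\Omega)$ be the average of $f$ on this ball for the volume measure. The next lemma is the capacity computation of \cite{BEGK}, in the form we need; see \cite{AJV} for general networks of saddles.

\begin{lemma}\label{network}
\begin{enumerate}[label=(\roman*)]
\item Let $F$ be a compact subset of a vertex $\Omega$. Then $\int_F(f-\bar f(\Omega))^2\dd x\le e^{(\ell-\eta)/t}\E_t(f)$. The same holds with the surface measure if $F$ is a smooth piece of hypersurface.
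\item The edges $s$ have arbitrarily small neighborhoods $N_s$ such that, uniformly in $f$,
\[
E_v(\bar f)\le(1+o(1))\,P\,t\,e^{\ell/t}\sum_s\int_{N_s}|\nabla f|^2\dd\mu_t+e^{(\ell-\eta)/t}\E_t(f).
\]
\item Let $u$ be a function on the vertices. There are uniformly bounded, compactly supported Lipschitz functions $f_t$ such that $P\,t\,e^{\ell/t}\E_t(f_t)\to E_v(u)$, and $f_t=u(\Omega)$ on each vertex $\Omega$ outside prescribed neighborhoods of the edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a smooth connected domain $\Omega'$, relatively compact in $\Omega$, that contains $F$ and the chosen ball. On $\Omega'$ we have $V\le\ell-2\eta$, so $\int_{\Omega'}|\nabla f|^2\dd x\le e^{(\ell-2\eta)/t}\E_t(f)$. The claim follows from the usual Poincar\'e and trace inequalities on $\Omega'$.

(ii) Near $s$, take Morse coordinates $x=(x_1,x')$, orthonormal at $s$, in which
\[
V=\ell-\tfrac\lambda2x_1^2+\tfrac12\langle\Lambda x',x'\rangle,\qquad\lambda=\tau(s),\quad\Lambda>0.
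\]
Let $N_s=\{|x_1|<\delta_1,\ |x'|<\delta_2\}$, with $\delta_2/\delta_1$ so small that the faces $\{x_1=\pm\delta_1\}$ lie in $s^\pm$. On $N_s$ we have $|\nabla f|^2\dd\mathrm{vol}\ge\theta\,|\partial_1f|^2\dd x_1\dd x'$, where $\theta>0$ is continuous and $\theta(0)=1$. The Cauchy-Schwarz inequality in $x_1$ gives
\[
\int_{N_s}|\nabla f|^2\dd\mu_t\ge\int_{|x'|<\delta_2}\big(f(\delta_1,x')-f(-\delta_1,x')\big)^2\sigma_t(x')\dd x',
\]
where
\[
\sigma_t(x')=\frac{e^{-\ell/t}\,e^{-\langle\Lambda x',x'\rangle/2t}}{Z_t\int_{-\delta_1}^{\delta_1}\theta^{-1}e^{-\lambda x_1^2/2t}\dd x_1}.
\]
Since $Z_t\sim(2\pi t)^{n/2}P$, Laplace's method shows that $\sigma_t$ has total mass $(1+o(1))\,c_se^{-\ell/t}/(Pt)$. After normalization, $\sigma_t$ is at most $Ct^{-n/2}$. By (i) and the triangle inequality in $L^2(\sigma_t)$,
\[
|\bar f(s^+)-\bar f(s^-)|\le\Big((1+o(1))\frac{Pte^{\ell/t}}{c_s}\int_{N_s}|\nabla f|^2\dd\mu_t\Big)^{1/2}+\big(e^{(\ell-\eta)/t}\E_t(f)\big)^{1/2}.
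\]
We square using $(a+b)^2\le(1+t)a^2+(1+t^{-1})b^2$, sum over $s$, and decrease $\eta$.

(iii) We use boxes $N_s$ of the same form, now with $\delta_1/\delta_2$ so small that $V>\ell$ on the lateral boundary $\{|x'|=\delta_2\}$. Consider the compact set formed by $X_v\setminus\bigcup N_s$ and the faces $\{x_1=\pm\delta_1\}$. The function $u$ defines a locally constant function on it, with value $u(s^\pm)$ on these faces. Extend this to a smooth bounded function on $M$ that is locally constant on an open neighborhood $O$ of that set. Inside each $N_s$, replace it by
\[
u(s^-)+\big(u(s^+)-u(s^-)\big)\frac{\int_{-\delta_1}^{x_1}e^{-\lambda r^2/2t}\dd r}{\int_{-\delta_1}^{\delta_1}e^{-\lambda r^2/2t}\dd r}.
\]
The resulting function $g_t$ can jump only on the lateral boundaries. Choose $\xi\in C_c^\infty(O\cup\bigcup N_s)$ equal to $1$ near $X_v$, whose support avoids the lateral boundaries and $\{V\le\ell\}\setminus X_v$. Let $f_t=\xi g_t$. On the support of $\nabla\xi$ we have $V\ge\ell+\eta$, so the term $g_t\nabla\xi$ is negligible. The term $\xi\nabla g_t$ vanishes outside the boxes. By Laplace's method, its energy in $N_s$ is
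\[
(1+o(1))\big(u(s^+)-u(s^-)\big)^2\,\frac\lambda{2\pi t}\,\frac{(2\pi t)^{n/2}e^{-\ell/t}}{Z_t\sqrt{\lambda\det\Lambda}}=(1+o(1))\big(u(s^+)-u(s^-)\big)^2\,\frac{c_se^{-\ell/t}}{Pt}.\qedhere
\]
\end{proof}

\subsection{The Eyring-Kramers regime}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\eps\in(0,1)$. Around the local minima $m$, take small balls $B_m$ with disjoint closures, on which $V$ is strongly convex in normal coordinates. We require $\sup_{B_m}V<V(m)+D$, and $\sup_{B_m}V\le(1+\eps)V(m)$ if $V(m)>0$. Let $[f]_m$ be the $\mu_t$-average of $f$ on $B_m$. Laplace's method and the Bakry-\'Emery criterion give
\begin{equation}\label{wells}
\mu_t(B_m)\sim\frac{p_m}Pe^{-V(m)/t},\qquad\int_{B_m}(f-[f]_m)^2\dd\mu_t\le Ct\,\E_t(f).
\end{equation}
The density of $\mu_t(\cdot\,|\,B_m)$ is at most $Ct^{-n/2}$. So if $V(m)\le v$, Lemma \ref{network}(i) for the graph $G_v$ yields
\begin{equation}\label{means}
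\big([f]_m-\bar f(\Omega_m)\big)^2\le e^{(v+D-\eta)/t}\E_t(f).
\end{equation}

\step{1}{The defective inequality.}
Let $U$ be the union of the balls $B_m$ with $V(m)>0$. All points of $\Cr\setminus U$ are strict saddles. By Lemma \ref{hardy} and \eqref{wells},
\begin{equation}\label{sum}
\frac1t\int Vf^2\dd\mu_t\le C\E_t(f)+C\|f\|_t^2+\frac{(1+\eps)^2}{Pt}\sum_{v>0}ve^{-v/t}\sum_{V(m)=v}p_m[f]_m^2 .
\end{equation}
Let $V(m)=v$. We apply \eqref{means} to $m$ and to $m_*$, and use $[f]_{m_*}^2\le C\|f\|_t^2$, to get
\[
[f]_m^2\le(1+\eps)\big(\bar f(\Omega_m)-\bar f(\Omega_{m_*})\big)^2+C\|f\|_t^2+e^{(v+D-\eta)/t}\E_t(f).
\]
By the definition of $\Gamma_v$ and Lemma \ref{network}(ii), the term of index $v$ in \eqref{sum} is at most
\[
(1+\eps)^4\,v\,\Gamma_v\,e^{D/t}\sum_{s\text{ edge of }G_v}\int_{N_s}|\nabla f|^2\dd\mu_t+C\|f\|_t^2+e^{(D-\eta)/t}\E_t(f).
\]
Edges of different graphs have different heights, so all the $N_s$ can be taken disjoint. Summing over $v$ and applying Lemma \ref{entropy}, we obtain
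\begin{equation}\label{morsedef}
\Ent_{\mu_t}(f^2)\le\Big(2(1+\eps)^5K_1e^{D/t}+e^{(D-\eta)/t}\Big)\E_t(f)+C\|f\|_t^2 .
\end{equation}

\step{2}{The form $te^{D/t}\E_t$ converges to the model $(\nu,E_0/P)$ on $G_0$.}
Let $h_j$ be as in Definition \ref{conv}. By Lemma \ref{network}(ii), $E_0(\bar h_j)$ is bounded. By \eqref{means}, so is $\bar h_j(\Omega_{m_*})$. Since $G_0$ is connected, $\bar h_j$ converges along a subsequence to a function $h$ on the vertices. By \eqref{wells} and \eqref{means}, the law of $h_j$ converges to the law of $h$ under $\nu$. By Lemma \ref{network}(i), $h_j\to h(\Omega)$ in $L^2_{loc}(\Omega)$ for every vertex $\Omega$. Hence $\overline{T_Nh_j}\to T_Nh$, and Lemma \ref{network}(ii) applied to $T_Nh_j$ gives the required inequality on the energies.

\step{3}{The case $K_1=0$.}
By \eqref{morsedef}, inequality \eqref{defective} holds with $k_t=te^{D/t}$ and any $A>0$. Step 2 and Proposition \ref{key} give $\limsup\CLS(\mu_t)/k_t\le K_0$. Conversely, given $u$ on $G_0$, the functions of Lemma \ref{network}(iii) satisfy $\Ent_{\mu_t}(f_t^2)\to\Ent_\nu(u^2)$ and $k_t\E_t(f_t)\to E_0(u)/P$. This proves the third line of the theorem.

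\step{4}{The case $K_1>0$.}
Let $k_t=e^{D/t}$. If $k_{t_j}\E_{t_j}(h_j)$ is bounded, the limit $h$ of Step 2 satisfies $E_0(h)=0$, so it is constant. Thus $k_t\E_t$ converges to the one-point model. By \eqref{morsedef} and Proposition \ref{key}, $\limsup\CLS(\mu_t)/k_t\le(1+\eps)^5K_1$, and $\eps$ is arbitrary.

For the lower bound, choose $v>0$ with $v\Gamma_v=2K_1$. Choose $u\ne0$ on $G_v$ attaining $\Gamma_v$, with $u(\Omega_{m_*})=0$. Let $f_t$ be given by Lemma \ref{network}(iii), with neighborhoods of the edges that avoid the balls $B_m$. Since $v+D>D$, the vertex $\Omega_{m_*}$ contains $S$, so $f_t$ vanishes on a fixed neighborhood $O$ of $S$. Let $F$ be the union of the balls $B_m$ with $V(m)=v$; we may assume that $O$ and $F$ are disjoint. We apply \eqref{dual} with $g=-\infty$ on $O$, $g=-\log(2\mu_t(F))$ on $F$, and $g=0$ elsewhere. With \eqref{wells}, this gives
\[
\Ent_{\mu_t}(f_t^2)\ge(1-o(1))\,\frac vt\,\frac{e^{-v/t}}P\,\Gamma_vE_v(u)=(1-o(1))\,2K_1e^{D/t}\,\E_t(f_t).
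\]
This proves the last line of the theorem.
\end{proof}

\begin{thebibliography}{GOVW09}
\small

\bibitem[AJV23]{AJV} B.~Avelin, V.~Julin and L.~Viitasaari. Geometric characterization of the Eyring-Kramers formula. \emph{Comm. Math. Phys.}, 404, 2023.

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BN26]{BN} A.~Ben Nejma. Low-temperature asymptotics of the Poincar\'e and the log-Sobolev constants for \L{}ojasiewicz potentials. arXiv preprint, April 2026.

\bibitem[BEGK04]{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein. Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. \emph{J. Eur. Math. Soc.}, 6, 2004.

\bibitem[BGK05]{BGK} A.~Bovier, V.~Gayrard and M.~Klein. Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues. \emph{J. Eur. Math. Soc.}, 7, 2005.

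\bibitem[C+26]{Capel} \'A.~Capel, M.~Castrill\'on-L\'opez, S.~Iblisdir, A.~Lucia, P.~P\'aez-Velasco and D.~P\'erez-Garc\'ia. Rapid mixing for Gibbs measures in Riemannian manifolds. arXiv:2606.13453, 2026.

\bibitem[CGW10]{CGW} P.~Cattiaux, A.~Guillin and L.~Wu. A note on Talagrand's transportation inequality and logarithmic Sobolev inequality. \emph{Probab. Theory Related Fields}, 148, 2010.

\bibitem[CS24]{CS} S.~Chewi and A.~J.~Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak-\L{}ojasiewicz constant. Preprint, 2024; to appear in \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}

\bibitem[DGM17]{DGM} G.~Di Ges\`u and M.~Mariani. Full metastable asymptotic of the Fisher information. \emph{SIAM J. Math. Anal.}, 49, 2017.

\bibitem[DSC96]{DSC} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 6, 1996.

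\bibitem[GHS25]{GHS} Y.~Gong, N.~He and Z.~Shen. Poincar\'e inequality for local log-Polyak-\L{}ojasiewicz measures: non-asymptotic analysis in low-temperature regime. arXiv:2501.00429, 2025.

\bibitem[GOVW09]{GOVW} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45, 2009.

\bibitem[HKN04]{HKN} B.~Helffer, M.~Klein and F.~Nier. Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach. \emph{Mat. Contemp.}, 26, 2004.

\bibitem[HKS89]{HKS} R.~Holley, S.~Kusuoka and D.~Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.}, 83, 1989.

\bibitem[Hwa80]{Hwang} C.-R.~Hwang. Laplace's method revisited: weak convergence of probability measures. \emph{Ann. Probab.}, 8, 1980.

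\bibitem[KS22]{KS} Y.~Kinoshita and T.~Suzuki. Improved convergence rate of stochastic gradient Langevin dynamics with variance reduction and its application to optimization. \emph{NeurIPS}, 2022.

\bibitem[Lel09]{Lelievre} T.~Leli\`evre. A general two-scale criteria for logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 256, 2009.

\bibitem[LE23]{LE} M.~Li and M.~A.~Erdogdu. Riemannian Langevin algorithm for solving semidefinite programs. \emph{Bernoulli}, 29, 2023.

\bibitem[MS14]{MS} G.~Menz and A.~Schlichting. Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape. \emph{Ann. Probab.}, 42, 2014.

\bibitem[Mic19]{Michel} L.~Michel. About small eigenvalues of the Witten Laplacian. \emph{Pure Appl. Anal.}, 1, 2019.

\bibitem[Mic92]{Miclo} L.~Miclo. Recuit simul\'e sur $\R^n$. \'Etude de l'\'evolution de l'\'energie libre. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 28, 1992.

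\bibitem[RB25]{RB} Q.~Rebjock and N.~Boumal. Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions. \emph{Math. Program.}, 2025.

\bibitem[Rot81]{Rothaus} O.~S.~Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 42, 1981.

\end{thebibliography}

\end{document}
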